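\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathsf{Z}}

\title{A Short Proof of the Asymptotic Linearity of\\ Consumption Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an income fluctuation problem with constant relative risk aversion and Markovian shocks, the ratio of consumption to wealth converges as wealth grows. \citet{MT21} computed the limit and determined when it is zero. We give a short proof of their theorem that works directly with the Euler equation. Two inductions, each of which adds a bound on consumption to a bound on saving, deliver the limit in all cases at once. The proof needs no policy function iteration, no fixed point theorem, and no Perron--Frobenius theory. We also correct the criterion for a zero limit in one boundary case.
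\end{abstract}

\section{Introduction}

Saving rates rise with lifetime income \citep*{DSZ04}. \citet{MT21} showed that homothetic preferences can accommodate very high saving rates at the top. With constant relative risk aversion (CRRA), the ratio of consumption to wealth tends to a constant, called the asymptotic marginal propensity to consume (MPC), and this constant can be zero. The spectral radius of a matrix built from discount factors and returns decides which case occurs.

How much machinery does this result require? The original proof bounds each iterate of the time iteration operator from above, through a subsequence argument with several cases. It bounds the iterates from below by finding an invariant set of policies, and it transfers both bounds to the solution using the monotonicity and convergence of the algorithm. The slopes are analyzed with the Perron--Frobenius theorem and the fixed point theorem of \citet{Du90}, which requires distinguishing risk aversion above and below 1. Reducible matrices and infinite entries receive a separate proof.

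In this paper we prove the theorem without these tools. We work with the consumption function itself and use only its defining properties. The Euler equation turns an estimate of tomorrow's marginal utility into an estimate of today's saving. Because wealth is the sum of consumption and saving, one addition then gives an estimate of today's marginal utility. Running this argument once in each direction identifies the asymptotic MPC, whether it is positive or zero. The spectral condition enters only afterwards, through an elementary lemma on nonnegative matrices.

Our paper belongs to the literature on the shape of consumption functions. Existence of the limiting slope follows from concavity \citep*{CK96,MST20}, and \citet*{BBZ15} found its value for independent and identically distributed shocks. The general result of \citet{MT21} has since been extended to regularly varying marginal utility \citep{MT22}, random risk aversion \citep*{MST25}, and wealth in the utility function \citep{MT25}. These papers also build on time iteration, and we are not aware of a proof that avoids it.

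Several ingredients below come from earlier work. The recursion for the slopes, the plan of matching upper and lower bounds, and the use of Fatou's lemma are due to \citet{MT21}. Bounding consumption below by the zero income rule appears in \citet{ST19,ST20}. The discounting of additive errors in marginal utility underlies the contraction arguments of \citet{LS14} and \citet{MST20}, and treating saving as the independent variable is the idea of \citet{Carroll06}. The solvability condition for the slope equation is known \citep*{Toda19,BS20,MT21,SWZ22}, and our uniqueness argument is the classical scaling argument of \citet{Kras64}. Our contribution is the pair of inductions in Proposition~\ref{prop:limit}, which apply to the solution directly, and the resulting short proof of the whole theorem.

Section~\ref{sec:AL} states the results, explains the idea, and gives two examples. Section~\ref{sec:conclude} concludes. Appendix~\ref{sec:proof} contains the complete proof.

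\section{Asymptotic linearity of consumption functions}\label{sec:AL}

This section recalls the model of \citet{MT21} and states their two theorems on asymptotic MPCs.\footnote{All statements and theorem numbers attributed to that paper refer to its arXiv version.}

\subsection{Income fluctuation problem}

An agent with initial wealth $a_0>0$ maximizes $\E_0\sum_{t=0}^\infty\beta_1\cdots\beta_t\,u(c_t)$ subject to
\begin{equation*}
a_{t+1}=R_{t+1}(a_t-c_t)+Y_{t+1},\qquad 0\le c_t\le a_t.
\end{equation*}
Marginal utility is $u'(c)=c^{-\gamma}$ for some $\gamma>0$. The discount factor $\beta_t$, return $R_t$, and income $Y_t$ are nonnegative measurable functions of $(Z_{t-1},Z_t,\zeta_t)$. Here $\{Z_t\}$ is a Markov chain on $\ZZ=\{1,\dots,Z\}$ with transition matrix $P$, and $\{\zeta_t\}$ is an independent and identically distributed sequence, independent of the chain.

Hats mark next period's variables. The expectation $\E_z$ conditions on the current state, and $\E_{z,\hat z}$ conditions on the current and next states. Vector inequalities hold entry by entry, $\ll$ means strict inequality in every entry, and $1$ also denotes the vector of ones. We set $0\cdot\infty=0$ and $\infty^{-1/\gamma}=0$, and write $r(A)$ for the spectral radius of a matrix $A$.

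Two matrices with entries in $[0,\infty]$ govern the analysis:
\begin{equation}
K_{z\hat z}=P_{z\hat z}\E_{z,\hat z}\hat\beta\hat R^{1-\gamma},\qquad
L_{z\hat z}=P_{z\hat z}\E_{z,\hat z}\hat\beta\hat R,\label{eq:KL}
\end{equation}
where $\hat\beta\hat R^{1-\gamma}$ is read as $0$ when $\hat R=0$. In the notation of \citet{MT21}, they are $K(1-\gamma)$ and $K(1)$. We call a matrix or vector \emph{finite} if all its entries are.

\begin{asmp}\label{asmp}
Income is positive almost surely, $L$ is finite, and $r(L)<1$.
\end{asmp}

\begin{defn}\label{defn:c}
A \emph{consumption function} is a map $c:(0,\infty)\times\ZZ\to(0,\infty)$ that is nondecreasing in wealth and satisfies, for some $M<\infty$ and all $(a,z)$,
\begin{align}
a^{-\gamma}&\le c(a,z)^{-\gamma}\le a^{-\gamma}+M,\label{eq:bound}\\
c(a,z)^{-\gamma}&=\max\left\{g(a-c(a,z),z),\,a^{-\gamma}\right\},\label{eq:euler}
\end{align}
where the marginal value of saving $s\ge 0$ is
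\begin{equation}
g(s,z)=\E_z\hat\beta\hat R\,c(\hat Rs+\hat Y,\hat Z)^{-\gamma}.\label{eq:g}
\end{equation}
\end{defn}

Equation \eqref{eq:euler} is the Euler equation, and \eqref{eq:bound} is the bound that defines the candidate space of \citet{MT21}. Those authors assume that $L$ and the matrix $(P_{z\hat z}\E_{z,\hat z}\hat\beta)$ are finite with spectral radii below 1, and that $\hat Y$, $\hat Y^{-\gamma}$, and $\hat\beta\hat R\hat Y^{-\gamma}$ are integrable given each $(z,\hat z)$. These conditions imply Assumption~\ref{asmp}. Under them, their Theorem~2.2 states that exactly one continuous function satisfies Definition~\ref{defn:c}, and identifies it with the optimal policy.\footnote{To verify the transversality condition, \citet{MT25} also require $\E_z\hat\beta\hat Y<\infty$. This concerns the optimality of $c$ and plays no role in its asymptotics.} We recall this only to say which function their results concern. Our theorems hold for \emph{every} function satisfying Definition~\ref{defn:c}, so existence, uniqueness, and convergence results are not inputs to the proof.

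\subsection{Asymptotic MPCs}

Define $F:[0,\infty]^Z\to[1,\infty]^Z$ by
\begin{equation}
(Fx)(z)=\left(1+(Kx)(z)^{1/\gamma}\right)^\gamma.\label{eq:F}
\end{equation}
The main theorem of \citet[Theorem~2.3]{MT21} is the following, stated here under the weaker Assumption~\ref{asmp}.

\begin{thm}[Asymptotic linearity]\label{thm:linear}
Let Assumption~\ref{asmp} hold, let $c$ be a consumption function, and let $K$ be finite.
\begin{enumerate}
\item\label{item:pos} If $r(K)<1$, then $F$ has exactly one finite fixed point $x^*$, and for every $z\in\ZZ$,
\begin{equation*}
\lim_{a\to\infty}\frac{c(a,z)}{a}=x^*(z)^{-1/\gamma}>0.
\end{equation*}
\item\label{item:zero} If $K$ is irreducible and $r(K)\ge1$, then $\lim_{a\to\infty}c(a,z)/a=0$ for every $z\in\ZZ$.
\end{enumerate}
\end{thm}

The idea of the proof is visible when there is no income. Suppose that tomorrow's marginal utility at wealth $\hat a$ is $x(\hat Z)\hat a^{-\gamma}$. Let $c$ and $s$ be today's consumption and saving, and put $p=1/c$. The Euler equation reads $p^\gamma=(Kx)(z)s^{-\gamma}$, so
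\begin{equation*}
pc=1\quad\text{and}\quad ps=(Kx)(z)^{1/\gamma}.
\end{equation*}
Adding gives $pa=(Fx)(z)^{1/\gamma}$, which says that today's marginal utility is $(Fx)(z)a^{-\gamma}$. With income, the same addition works for inequalities. In one direction it carries an additive error in marginal utility, which is multiplied by $L$ at each step and therefore dies out. In the other it carries a constant shift in wealth, which is negligible as $a\to\infty$.

Since this argument never looks at the structure of $K$, it also covers matrices that are reducible or have infinite entries. Let
\begin{equation*}
S(z)=\{\hat z\in\ZZ: (K^m)_{z\hat z}>0\text{ for some }m\ge0\}
\end{equation*}
be the set of states accessible from $z$, where $K^0=I$. For $S\subset\ZZ$, let $K_S$ be the submatrix of $K$ with rows and columns in $S$.

\begin{thm}[Complete characterization]\label{thm:complete}
Let Assumption~\ref{asmp} hold and let $c$ be a consumption function. The sequence given by $x_0=1$ and $x_{n+1}=Fx_n$ increases to a limit $x^*\in[1,\infty]^Z$, and for every $z\in\ZZ$,
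\begin{equation}
\bar c(z):=\lim_{a\to\infty}\frac{c(a,z)}{a}=x^*(z)^{-1/\gamma}.\label{eq:cbar}
\end{equation}
Moreover, $\bar c(z)>0$ if and only if $K_{S(z)}$ is finite and $r(K_{S(z)})<1$.
\end{thm}

\citet[Theorem~2.5]{MT21} phrase the last statement in terms of a block triangular form of $K$ with irreducible diagonal blocks $K_j$. Their criterion is that $\bar c(z)=0$ exactly when some block accessible from $z$ has $r(K_j)\ge1$, where $r(K_j)=\infty$ if $K_j$ is not finite. The matrix $K_{S(z)}$ is block triangular, and its diagonal blocks are the accessible $K_j$. Hence the two criteria agree whenever the entries outside the diagonal blocks are finite.\footnote{Requiring $m\ge1$ in the definition of accessibility makes no difference here. A block with $r(K_j)\ge1$ is nonzero and irreducible, so each of its states leads back to itself in a positive number of steps.} Without that proviso the block criterion needs the correction made in Theorem~\ref{thm:complete}, as Example~\ref{exmp:infinite} shows.

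\subsection{Examples}

The first example shows that the condition $r(L)<1$, which the proof uses only once, cannot be dropped.

\begin{exmp}\label{exmp:impatience}
Take a single state, $Y=1$, and constants $R>1$ and $\beta=1/R$, so that $L=1$. The function $c(a)=\min\{a,1\}$ has $g\equiv1$ and satisfies Definition~\ref{defn:c} with $M=1$. Although $K=R^{-\gamma}<1$, we have $c(a)/a\to0$.
\end{exmp}

The second example has an infinite entry between two diagonal blocks.

\begin{exmp}\label{exmp:infinite}
Let $\ZZ=\{1,2\}$, $P_{12}=P_{22}=1$, $\gamma=2$, $\beta=1/2$, and $Y=1$. The return is uniform on $(0,1)$ on the transition from state 1 to state 2, and equals 1 otherwise. Then
\begin{equation*}
K=\begin{bmatrix}0&\infty\\0&1/2\end{bmatrix},\qquad
L=\begin{bmatrix}0&1/4\\0&1/2\end{bmatrix},
\end{equation*}
and the hypotheses of \citet[Theorem~2.5]{MT21} hold. Both diagonal blocks of $K$ have spectral radius below 1. Nevertheless $x_1(1)=\infty$, so $\bar c(1)=0$ by \eqref{eq:cbar}.
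\end{exmp}

\section{Concluding remarks}\label{sec:conclude}

The asymptotic MPC can be read off from the Euler equation and the identity that wealth equals consumption plus saving. The two matrices in \eqref{eq:KL} have separate roles. The impatience condition on $L$ makes the error in marginal utility vanish, and thereby yields formula \eqref{eq:cbar}. The matrix $K$ then determines the value of the limit, including whether it is zero.

\appendix

\section{Proof of main results}\label{sec:proof}

The proof has two independent parts:
\begin{enumerate}
\item the ratio $(a/c(a,z))^\gamma$ tends to $x^*(z)$, finite or not (Proposition~\ref{prop:limit});
\item the spectral radius decides whether $x^*$ is finite (Lemma~\ref{lem:matrix}).
\end{enumerate}
Because $F$ is monotone and $x_1\ge1=x_0$, the sequence $\{x_n\}$ increases to some $x^*\in[1,\infty]^Z$. Letting $n\to\infty$ in $x_{n+1}=Fx_n$ gives $x^*=Fx^*$.

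\begin{prop}\label{prop:limit}
Under Assumption~\ref{asmp}, every consumption function satisfies \eqref{eq:cbar}.
\end{prop}

\begin{proof}
Let $h(a,z)=c(a,z)^{-\gamma}$, so that the claim is $a^\gamma h(a,z)\to x^*(z)$. Given $(a,z)$, write $c=c(a,z)$ and $s=a-c\ge0$. By \eqref{eq:euler},
\begin{equation}
h(a,z)\ge g(s,z),\quad\text{with equality if }s>0.\label{eq:foc}
\end{equation}
The event $\hat\beta\hat R=0$ contributes nothing to $g$, $K$, or $L$, so we omit it from all expectations.

\medskip
\noindent\textbf{Step 1.} \emph{Let $d_n=ML^n1$. For all $n$, $a$, and $z$,}
\begin{equation}
h(a,z)\le x_n(z)a^{-\gamma}+d_n(z).\label{eq:upper}
\end{equation}

The case $n=0$ is \eqref{eq:bound}. Assume \eqref{eq:upper} for some $n$. If $s>0$, then \eqref{eq:foc} and $\hat Rs+\hat Y\ge\hat Rs$ give
\begin{equation*}
h(a,z)\le\E_z\hat\beta\hat R\left[x_n(\hat Z)(\hat Rs)^{-\gamma}+d_n(\hat Z)\right]=(Kx_n)(z)s^{-\gamma}+d_{n+1}(z).
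\end{equation*}
Hence $p=\max\{h(a,z)-d_{n+1}(z),0\}^{1/\gamma}$ satisfies $ps\le(Kx_n)(z)^{1/\gamma}$, and this inequality is trivial if $s=0$. Also $pc\le1$, because $p^\gamma\le h(a,z)=c^{-\gamma}$. Adding the two inequalities yields $pa\le x_{n+1}(z)^{1/\gamma}$, which is \eqref{eq:upper} for $n+1$.

\medskip
\noindent\textbf{Step 2.} \emph{For all $n$ and $z$,}
\begin{equation}
\liminf_{a\to\infty}a^\gamma h(a,z)\ge x_n(z).\label{eq:lower}
\end{equation}

The case $n=0$ follows from \eqref{eq:bound}. Assume \eqref{eq:lower} for some $n$. Since $(\hat Rt+\hat Y)/t\to\hat R>0$ as $t\to\infty$, Fatou's lemma gives
\begin{equation*}
\liminf_{t\to\infty}t^\gamma g(t,z)\ge\E_z\hat\beta\hat R\cdot\hat R^{-\gamma}x_n(\hat Z)=(Kx_n)(z).
\end{equation*}
If $(Kx_n)(z)=0$, then $x_{n+1}(z)=1$ and there is nothing to prove. Otherwise fix $0<k<(Kx_n)(z)$ and choose $b>0$ such that $g(t,z)\ge kt^{-\gamma}$ for $t\ge b$. The function $g(\cdot,z)$ is nonincreasing because consumption is nondecreasing in wealth. Thus for every $a>0$, \eqref{eq:foc} gives
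\begin{equation*}
c^{-\gamma}\ge g(s,z)\ge g(s+b,z)\ge k(s+b)^{-\gamma},
\end{equation*}
that is, $k^{1/\gamma}c\le s+b$. Adding $c$ to both sides yields $(1+k^{1/\gamma})c\le a+b$, so $\liminf_{a\to\infty}(a/c)^\gamma\ge(1+k^{1/\gamma})^\gamma$. Letting $k\uparrow(Kx_n)(z)$ proves \eqref{eq:lower} for $n+1$.

\medskip
Now let $n\to\infty$. Since $r(L)<1$, we have $d_n\to0$, so \eqref{eq:upper} gives $a^\gamma h(a,z)\le x^*(z)$ for every $a$. On the other hand, \eqref{eq:lower} gives $\liminf_{a\to\infty}a^\gamma h(a,z)\ge x^*(z)$.
\end{proof}

The next lemma holds for any square matrix $K$ with entries in $[0,\infty]$, with $F$ and $x^*$ defined from $K$ as above.

\begin{lem}\label{lem:matrix}
The vector $x^*$ is finite if and only if $K$ is finite and $r(K)<1$. In that case $x^*$ is the only finite fixed point of $F$.
\end{lem}

\begin{proof}
Suppose $x^*$ is finite. Then $x^*=Fx^*\gg Kx^*$, so $Kx^*\le\rho x^*$ for some $\rho\in(0,1)$. Since $x^*\ge1$, the matrix $K$ is finite and $K^m1\le\rho^mx^*\to0$. Hence $r(K)<1$.

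Conversely, suppose $K$ is finite and $r(K)<1$. Then $v=\sum_{m=0}^\infty K^m1\ge1$ is finite and $Kv=v-1$. With powers taken entry by entry,
\begin{equation*}
\lambda^{-1}F(\lambda v)=\left(\lambda^{-1/\gamma}+(v-1)^{1/\gamma}\right)^\gamma\to v-1\ll v\quad\text{as }\lambda\to\infty.
\end{equation*}
So $F(\lambda v)\le\lambda v$ for some $\lambda\ge1$. By induction $x_n\le\lambda v$ for all $n$, and $x^*$ is finite.

Finally, any finite fixed point $x$ satisfies $x\ge1$, and hence $x\ge x^*$ by monotonicity. Let $t=\max_zx(z)/x^*(z)$. If $t>1$, then \eqref{eq:F} gives $x=Fx\le F(tx^*)\ll tFx^*=tx^*$, which contradicts the definition of $t$. Thus $x=x^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Proposition~\ref{prop:limit} gives \eqref{eq:cbar}. Fix $z$ and let $S=S(z)$. From $x^*=Fx^*\ge Kx^*$ we get $x^*\ge K^mx^*$ for all $m$, so $x^*(z)<\infty$ if and only if $x^*$ is finite on all of $S$. The entries of $K$ leading from $S$ to its complement are zero, so the restriction of $\{x_n\}$ to $S$ is the sequence generated by $K_S$. Lemma~\ref{lem:matrix}, applied to $K_S$, completes the proof.
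\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Part~\ref{item:pos} follows from Proposition~\ref{prop:limit} and Lemma~\ref{lem:matrix}. Part~\ref{item:zero} follows from Theorem~\ref{thm:complete}, because irreducibility means that $S(z)=\ZZ$ for every $z$.
\end{proof}

\end{document}
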